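# Overtaking orbits: short proofs of the torsion and integrability theorems for twist maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florio and Le Calvez proved that an area-preserving twist map has negative torsion on a dense, positive-measure subset of every periodic non-essential open set of finite area. They also reproved the integrability criterion of Cheng and Sun, and deduced that every bounded instability region carries negative torsion on a set of positive measure. We give shorter proofs of all these results, based on one observation: without conjugate points, an orbit that overtakes another stays ahead. Our proof for instability regions bypasses the Cheng–Sun theorem and gives a stronger conclusion: the torsion is negative almost everywhere on a dense open subset of the region.

## 1. Statements and previous work

Let $\mathbb A=(\mathbb R/\mathbb Z)\times\mathbb R$, let $\Pi:\mathbb R^2\to\mathbb A$ be the projection, and let $T(x,y)=(x+1,y)$. Throughout, $f$ is an area-preserving $C^1$ diffeomorphism of $\mathbb A$ isotopic to the identity, $F$ is a lift, and $x_n(z)$ is the first coordinate of $F^n(z)$.

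We assume that $f$ is a *positive twist map*: $y\mapsto x_1(x,y)$ is an increasing diffeomorphism of $\mathbb R$ for every $x$. No uniform bound on the twist is assumed. Negative twist maps reduce to this case by $y\mapsto -y$.

Fix an isotopy from the identity to $f$ and run it $n$ times. Let $\pi\theta_n(z)$ be the total clockwise angle through which its derivative turns the vertical vector at $z$. The *asymptotic torsion* is
$$\operatorname{Torsion}(z)=-\lim_{n\to\infty}\frac{\theta_n(z)}{2n},$$
when the limit exists. The point $z$ *has conjugate points* if some $\theta_n(z)$ is a positive integer, and *over-conjugate points* if some $\theta_n(z)>1$. The points without over-conjugate points form the closed set
$$N=\{z:\ \theta_n(z)\le 1\text{ for all }n\ge1\}.$$
We also write $N$ for its lift to $\mathbb R^2$.

An *essential curve* is a non-contractible simple closed curve. An open set $U$ is *essential* if it contains one, and *periodic* if $f^M(U)=U$ for some $M\ge1$. Let $\mathcal I$ be the union of the invariant essential curves. The map $f$ is *$C^0$-integrable* on a set if that set is partitioned into invariant essential curves. It is *exact* if $f^*(y\,dx)-y\,dx$ is exact.

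**Theorem A.** *Let $U\subset\mathbb A$ be a nonempty periodic open set of finite area.*

* *(a) The torsion exists almost everywhere in $U$. It is zero at every point of $N$, and negative at almost every point of the open set $U\setminus N$.*
* *(b) If $U$ is not essential, then $U\setminus N$ is dense in $U$. Hence the points of negative torsion form a dense subset of $U$ of positive measure.*
* *(c) Whether or not $U$ is essential, every nonempty open subset of $U\cap N$ meets $\mathcal I$.*

**Theorem B.** *If $f$ is exact, then $f$ is $C^0$-integrable on $\mathbb A$ if and only if no point has conjugate points.*

**Corollary C.** *Let $U$ be a bounded component of $\mathbb A\setminus\mathcal I$. The torsion is negative almost everywhere on a dense open subset of $U$. In particular, its integral over $\bigcup_i f^i(U)$ is negative.*

**Corollary D.** *For a bounded invariant essential open annulus $U$, the following are equivalent:*

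1. *$f$ is $C^0$-integrable on $U$.*
2. *The torsion vanishes almost everywhere in $U$.*
3. *No point of $U$ has conjugate points.*

### Previous results

Theorem A(a) and (b) are due to Florio and Le Calvez [FL, Propositions 1.1 and 2.1, Theorem 1.1]. Almost-everywhere existence of the torsion goes back to Ruelle [Ru]. Corollary D is also in [FL], as is Corollary C with positive measure in place of density.

Theorem B is due to Cheng and Sun [CS], who used Aubry–Mather theory. The paper [FL] gives a geometric proof and records a referee's variational one. Arcostanzo [Arc] proved the theorem in all dimensions using weak KAM theory. These three papers are the sources cited for it in the recent account [ASZ]. The proofs in [FL] are the simplest I know of.

### What is new

* **Negative torsion.** For A(a), [FL] constructs an invariant measure on the unit tangent bundle, then uses a first-return map, Kac's lemma and a ratio of ergodic averages. We apply the ergodic theorem on $\mathbb A$ to the integer part of $\theta_m$. For A(b) we keep their idea of recurrence of pairs, but one application of the chain rule replaces their cone lemma.
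* **Instability regions.** The proof in [FL] separates discs from annuli and needs the Cheng–Sun theorem for the annuli. Ours needs neither step. To my knowledge, A(c) and density in annular instability regions are new.
* **Integrability.** Both proofs in [FL] first construct whole curves of periodic points. They then pass to limits, using compactness, Lipschitz estimates and the uniqueness of an invariant curve with a given irrational rotation number. We need neither stage: the curves are the level sets of the rotation number. The linking-number argument of [FL, Lemma 3.1] also disappears.

Several ingredients are classical. Counting half-turns is Sturm's oscillation idea (for twist maps, see [An]). The coordinates $(x_0,x_1)$ and crossings of orbits are standard in Aubry–Mather theory [Ba]. The last step of Section 5 is Birkhoff's separation argument, and Step 2 of Section 6 is the easy case of the Poincaré–Birkhoff theorem.

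Besides the ergodic theorem, Poincaré recurrence and standard plane topology, we quote one result (see [Ma], and [He, Chapter I]).

**Birkhoff's graph theorem.** *Let $W\subset\mathbb A$ be an invariant open set homeomorphic to $\mathbb A$, with $\{y<a\}\subset W\subset\{y<b\}$ for some real $a,b$. Then the frontier of $W$ is the graph of a Lipschitz function. In particular, every invariant essential curve is such a graph.*

This theorem also underlies the description of instability regions used in [FL]. We do not use it for A(a), for A(b), or for constructing the invariant curves in Theorem B.

## 2. Half-turns and the proof of Theorem A(a)

Parametrize directions by $u\mapsto(\sin\pi u,\cos\pi u)$. The isotopy lifts the action of $Df^n(z)$ on directions to an increasing homeomorphism $\phi^n_z$ of $\mathbb R$ that commutes with $u\mapsto u+1$. We have $\theta_n(z)=\phi_z^n(0)$ and $\theta_{n+m}(z)=\phi^m_{f^nz}(\theta_n(z))$. Therefore
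$$\lfloor\theta_n(z)\rfloor+\theta_m(f^nz)\ \le\ \theta_{n+m}(z)\ \le\ \lceil\theta_n(z)\rceil+\theta_m(f^nz).\tag{1}$$
The derivative $\partial_yx_n$ has the sign of $\sin\pi\theta_n$. The twist condition gives
$$0<\theta_1<1.\tag{2}$$
This normalization is standard [Fl]; the appendix recalls a proof.

**Lemma 1.** *We have $f(N)\subset N$ and $\theta_n>0$ for all $n\ge1$. On $N$, we have $\theta_n<1$ and $\partial_yx_n>0$ for all $n\ge1$. At each point outside $N$, some $\partial_yx_n$ with $n\ge1$ is negative.*

*Proof.* By (1) and (2), $\theta_m\circ f\le\theta_{m+1}$ and
$$\lfloor\theta_n\rfloor<\theta_{n+1}<\lceil\theta_n\rceil+1.$$
So $f(N)\subset N$ and all $\theta_n$ are positive. Also $\theta_n=1$ forces $\theta_{n+1}>1$, and the first $\theta_n$ to exceed $1$ lies in $(1,2)$. ∎

*Proof of Theorem A(a).* The torsion vanishes on $N$ by Lemma 1. Put $k_n=\lfloor\theta_n\rfloor$. Then $k_1=0$, and (1) gives
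$$k_n+k_m\circ f^n\le k_{n+m}\le k_n+k_m\circ f^n+1.$$
In particular $k_n$ is nondecreasing in $n$, and $0\le k_n<n$.

On the finite-area invariant set $\bigcup_i f^i(U)$, let $A_m$ be the ergodic average of $k_m$ under $f^m$. Cutting time into blocks of length $m$ gives, almost everywhere and for every $m$,
$$\frac{A_m}{m}\le\liminf_n\frac{k_n}{n}\le\limsup_n\frac{k_n}{n}\le\frac{A_m+1}{m}.$$
So the torsion exists almost everywhere, and is negative where some $A_m>0$. Since
$$\int_{\{A_m=0\}}k_m=\int_{\{A_m=0\}}A_m=0,$$
we have $A_m>0$ almost everywhere on $\{k_m>0\}$. These sets cover $U\setminus N$. ∎

## 3. An orbit that overtakes stays ahead

By the twist condition, $(s,t)=(x_0,x_1)$ are global $C^1$ coordinates on $\mathbb R^2$, and $\partial_t$ is a positive multiple of $\partial_y$. A *rectangle* will mean a product of two nonempty bounded open intervals in these coordinates. Area still means $dx\,dy$. We have
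$$T(s,t)=(s+1,t+1),\qquad F(s,t)=(t,x_2),\qquad F^{-1}(s,t)=(x_{-1},s).$$
Since $F$ preserves orientation, $\partial_sx_2<0$ and $\partial_tx_{-1}<0$. Differentiating $x_{n+1}=x_n\circ F$ gives
$$\partial_sx_{n+1}=\big((\partial_tx_n)\circ F\big)\,\partial_sx_2.\tag{3}$$

**Lemma 2.** *Let $z,w$ lie in a rectangle $B\subset N$. If $x_0(z)\le x_0(w)$ and $x_1(z)\ge x_1(w)$, then $x_n(z)\ge x_n(w)$ for all $n\ge1$.*

*Proof.* By Lemma 1 and (3), $\partial_sx_n\le0<\partial_tx_n$ on $N$ for all $n\ge1$. ∎

**Lemma 3.** *Let $B\subset N$ be a rectangle, with open upper-left quarter $B_1$ and open lower-right quarter $B_2$.*

* *(i) There is no $h=T^pF^n$ with $n\ge1$ such that $hB_1$ meets $B_1$ and $hB_2$ meets $B_2$.*
* *(ii) No set $D\subset\mathbb R^2$ of finite area contains a translate $T^{p_n}F^nB$ for infinitely many $n$.*

*Proof.* (i) If $z,hz\in B_1$ and $w,hw\in B_2$, then Lemma 2 gives $x_0(hz)\ge x_0(hw)$. But $B_1$ lies strictly to the left of $B_2$.

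(ii) Put $h_n=T^{p_n}F^n$. The sets $h_nB_1\times h_nB_2$ all have the same positive volume. They are pairwise disjoint, by (i) applied to $h_m^{-1}h_n$ for $n>m$. Only finitely many of them fit in $D\times D$. ∎

## 4. Proof of Theorem A(b)

Choose one component of $\Pi^{-1}(U)$ over each component of $U$, and let $D$ be their union. Every loop in $U$ is contractible in $\mathbb A$, because a non-contractible polygonal loop contains an essential curve. So $\Pi$ is injective on $D$, and $D$ has finite area.

Let $f^M(U)=U$, and let $B\subset\Pi^{-1}(U)$ be any rectangle. Each $F^{Mn}B$ is a connected subset of $\Pi^{-1}(U)$, so it has an integer translate inside $D$. By Lemma 3(ii), $B\not\subset N$. ∎

This completes the proof of Theorem 1.1 of [FL].

## 5. Proof of Theorem A(c)

Let $B$ be a rectangle with $\Pi B\subset U\cap N$. We show that $\Pi B$ meets $\mathcal I$. With $B_1,B_2$ as in Lemma 3, put
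$$O_i=\bigcup_{n\in\mathbb Z}f^n(\Pi B_i),\qquad i=1,2.$$
These are invariant open sets of finite area.

*The sets $O_1,O_2$ are disjoint.* Otherwise $E=B_1\cap g^{-1}B_2$ is a nonempty open set for some $g=T^kF^q$. By Poincaré recurrence in $O_1$, some $h=T^pF^n$ with $n\ge1$ satisfies $hE\cap E\ne\emptyset$. Since $g$ and $h$ commute, also $h(gE)\cap gE\neq\emptyset$. As $E\subset B_1$ and $gE\subset B_2$, this contradicts Lemma 3(i).

*Each $O_i$ is essential and connected.* By A(b), some component $V$ of $O_i$ contains an essential curve $\gamma_i$. Finiteness of area gives $f^nV=V$ for some $n\ge1$. Suppose $fV\ne V$. Then $f\gamma_i$ misses $V$ and lies, say, above $\gamma_i$. So $V$ lies below $f\gamma_i$, while $f^n\gamma_i\subset V$ lies on or above it, a contradiction. Thus $V$ is invariant. It contains an iterate of the connected set $\Pi B_i$, so $V=O_i$.

*An invariant curve separates them.* Relabel so that $\gamma_1$ is below $\gamma_2$. Then $O_2$ lies above $\gamma_1$. Let $W$ be the component of $\mathbb A\setminus\overline{O_2}$ containing everything below $\gamma_1$. It is invariant, contains $O_1$, and lies below $\gamma_2$.

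Compactify $\mathbb A$ to a sphere by adding its two ends. With the lower end added, $W$ is a component of the complement of a compact connected set, hence a disc. By Birkhoff's graph theorem, the frontier of $W$ is an invariant essential curve. The connected set $\Pi B$ meets both $W$ and its complement, so it meets this curve. ∎

## 6. Proof of Theorem B

Assume that $f$ is exact and that no point has conjugate points. Then $\partial_tx_n$ vanishes nowhere, for every $n\ge1$.

**Step 1. For $n\ge1$, $x_n$ increases from $-\infty$ to $+\infty$ on each vertical.**

This is clear for $x_1=t$. If $\partial_tx_n>0$ everywhere, then $\partial_sx_{n+1}<0$ by (3), so
$$x_{n+1}(s,t+1)>x_{n+1}(s+1,t+1)=x_{n+1}(s,t)+1.$$
Hence $t\mapsto x_{n+1}(s,t)$ is onto, and its nonvanishing derivative is positive. This proves the claim, and Lemma 1 gives $N=\mathbb A$.

**Step 2. For all $p\in\mathbb Z$ and $q\ge1$, some $w$ satisfies $F^qw=T^pw$.**

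By Step 1 and the implicit function theorem, $\{x_q=x_0+p\}$ is the graph $y=\psi(x)$ of a $1$-periodic $C^1$ function. The map $T^{-p}F^q$ sends $(x,\psi(x))$ to a point $(x,\psi^*(x))$. Exactness gives $\int_0^1\psi^*=\int_0^1\psi$, so $\psi^*=\psi$ somewhere.

**Step 3. The rotation number is continuous.**

Put $\rho=\limsup_{n\to\infty}x_n/n\in[-\infty,\infty]$. This function is invariant under $F$ and $T$. Say that $z$ *overtakes* $w$ if $x_i(z)\le x_i(w)$ and $x_j(z)\ge x_j(w)$ for some integers $i<j$. Such integers can then be chosen consecutive, so Lemma 2, applied to $F^iz$ and $F^iw$, shows that
$$z\text{ overtakes }w\ \Longrightarrow\ \rho(z)\ge\rho(w).\tag{4}$$

Suppose $x_q(z)-x_0(z)\ge p+1$. Translate the point $w$ of Step 2 so that $x_0(z)\le x_0(w)\le x_0(z)+1$. Then $x_q(z)\ge x_q(w)$, so $\rho(z)\ge\rho(w)=p/q$. Symmetrically, $x_q(z)-x_0(z)\le p-1$ implies $\rho(z)\le p/q$. Since $p$ is an arbitrary integer, $\rho$ is finite and
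$$|x_q-x_0-q\rho|\le2\qquad(q\ge1).\tag{5}$$
Thus $\rho$ is the uniform limit of the continuous functions $(x_q-x_0)/q$.

**Step 4. The rotation number is strictly increasing on each vertical.**

Let $z$ lie strictly below $z'$ on a vertical. By (4), $\rho(z)\le\rho(z')$. Suppose both equal $r$. Since $\partial_tx_{-1}<0$, the inequalities
$$x_{-1}(z')<x_{-1}(w)<x_{-1}(z),\qquad x_1(z)<x_1(w)<x_1(z')$$
hold when $w$ is the midpoint of $z$ and $z'$. They therefore hold for all $w$ in some rectangle $B$. Every such $w$ overtakes $z$ and is overtaken by $z'$, so $\rho=r$ on $B$. By (5), all the sets $T^{-\lfloor nr\rfloor}F^nB$ with $n\ge1$ lie in one rectangle. This contradicts Lemma 3(ii).

**Conclusion.** By (5) with $q=1$, we have $|\rho-(t-s)|\le2$. So every level set of $\rho$ in $\mathbb A$ is compact and meets each vertical exactly once. It is therefore the graph of a continuous function. These graphs are invariant and partition $\mathbb A$.

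**The converse.** By Birkhoff's graph theorem, an invariant essential curve lifts to a graph $t=g(s)$. On it, $x_n=g^n(s)$. The map $g$ is a homeomorphism of $\mathbb R$ commuting with $s\mapsto s+1$, so it is increasing.

Two disjoint invariant graphs satisfy, say, $g<\tilde g$, and then $g^n<\tilde g^n$ for all $n\ge1$. Hence on an open set partitioned into invariant essential curves, $\partial_tx_n\ge0$ for all $n\ge1$. By Lemma 1, that set lies in $N$, and none of its points has conjugate points. ∎

## 7. The corollaries

We recall why $\mathcal I$ is closed, a classical fact (see [Arn]). Each invariant essential curve is an increasing graph $t=g(s)$, so along it $t-s$ is a $2$-periodic, $1$-Lipschitz function of $t+s$. If points on such curves converge to $z$, then by Arzelà–Ascoli a subsequence of the curves converges uniformly to an invariant essential curve through $z$.

*Proof of Corollary C.* Since $\mathcal I$ is closed, $U$ is open. The vertical through a point of $U$ leaves $U$ above and below that point, at points of $\mathcal I$. The open region between invariant graphs through these two points is bounded, is invariant, and contains $U$.

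Apply Theorem A to this region. By (c), $U\setminus N$ is dense in $U$. By (a), the torsion is negative almost everywhere on $U\setminus N$, and nonpositive almost everywhere in the region. ∎

*Proof of Corollary D.* Apply Birkhoff's graph theorem to the union of $U$ with each of its two complementary components, using $(x,y)\mapsto(-x,-y)$ for the upper one. It shows that $U$ lifts to $\{g_-(s)<t<g_+(s)\}$ for two invariant graphs $g_-<g_+$. We show that each condition is equivalent to $U\subset N$.

For condition 2, this is A(a).

Condition 3 follows from $U\subset N$ by Lemma 1. Conversely, under condition 3 the sign induction of Step 1 works in $U$. Indeed, the lift of $U$ contains a staircase path going right and up from some $z$ to $Tz$. Along it $x_{n+1}$ gains $1$, so $\partial_sx_{n+1}<0$ forces $\partial_tx_{n+1}>0$ somewhere, hence throughout $U$.

Condition 1 implies $U\subset N$ by the converse in Section 6. Finally, suppose $U\subset N$. By A(c) and the closedness of $\mathcal I$, each point of $U$ lies on an invariant graph $g$. Replacing $g$ by the invariant graph $\max(g_-,\min(g,g_+))$, we may assume that it lies in $\overline U$.

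The open region between two distinct invariant graphs in $\overline U$ is a nonempty bounded invariant subset of $N$. By A(b) it is essential, so the two graphs are disjoint. Hence the invariant graphs in $\overline U$ other than $g_\pm$ partition $U$. ∎

## Appendix: the normalization (2)

The twist condition gives $\sin\pi\theta_1>0$ everywhere. By connectedness, it suffices to find one point where $|\theta_1|<1$. We use Hopf's secant argument.

Lift the isotopy to $(F_\tau)_{\tau\in[0,1]}$ with $F_0=\mathrm{id}$, and put $c_\tau(a)=F_\tau(a,0)$. The vector $(c_\tau(b)-c_\tau(a))/(b-a)$, extended by $c_\tau'(a)$ when $b=a$, is continuous and nonzero. So it has a continuous argument $\alpha_\tau(a,b)$ with $\alpha_0=0$. For $b=a\pm1$ the vector is always $(1,0)$, so $\alpha_1(a,a\pm1)=0$.

Choose $a$ so that $c_1(a)$ is a highest point of $c_1$. By continuity, $\alpha_1(a,b)\in[-\pi,0]$ for $b\ge a$, and $\alpha_1(a,b)\in[0,\pi]$ for $b\le a$. Hence $\alpha_1(a,a)=0$. At $z=(a,0)$ this says that $\phi^1_z$ fixes $\pm\frac12$, so $|\theta_1(z)|<\frac12$. ∎
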